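\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
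\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\title{Mass and Dynamical Stability of Static Vacuum Spacetimes with $\Lambda<0$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jouttij\"arvi, Kr\"oncke and Yudowitz showed that an asymptotically hyperbolic static vacuum solution is stable under the Ricci-harmonic flow precisely when it locally minimises mass, and that otherwise an ancient flow emerges from it. We give a short, self-contained proof. Mass and entropy are compared by one explicit test function, and the dynamics is controlled by one Lyapunov function for the Ricci-DeTurck flow. No higher variation of the entropy, conformal positive mass theorem or slice theorem is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Static solutions of Einstein's vacuum equations satisfy an elliptic system, and it is natural to ask when they attract the solutions of the corresponding parabolic one. The latter is the \textbf{Ricci-harmonic flow} of List \cite{List}; see also \cite{Mueller}. In the normalisation suited to a negative cosmological constant, it evolves a metric $g$ and a function $\varphi$ on a manifold $M^n$ by
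\begin{equation}\label{RH}
\begin{cases}
\partial_t g=-2\left(\Ric_g+ng-d\varphi\otimes d\varphi\right),\\
\partial_t\varphi=-\left(\Delta_g\varphi-n\right),
\end{cases}
\end{equation}
where $\Delta=-\tr\nabla^2$. We call $(g,\varphi)$ a \textbf{static pair} if
\begin{equation}\label{static}
\Ric_g+ng+\nabla^2\varphi-d\varphi\otimes d\varphi=0,\qquad \Delta_g\varphi+\abs{d\varphi}^2=n.
\end{equation}
This says that the static spacetime with spatial metric $g$ and potential $e^{-\varphi}$ is Einstein with constant $-n$. Such pairs move only by diffeomorphisms under \eqref{RH}.

Throughout, $n\geq3$ and $(\wh g,\wh\varphi)$ is a static pair which is \textbf{asymptotically hyperbolic}, as in \cite{JKY}. Thus $M$ is the interior of a compact connected manifold with boundary defining function $e^{-r}$, the metric $e^{-2r}\wh g$ extends to the boundary in class $C^{2,\alpha}$ at least, and at infinity the sectional curvatures tend to $-1$, while $\wh\varphi+r\to0$ and $\abs{d\wh\varphi}\to1$. Anderson, Chru\'sciel and Delay \cite{ACD} found many such pairs. We write $H^j$ for the Sobolev spaces of the measure $e^{-\wh\varphi}dV_{\wh g}$, with $L^2=H^0$, and fix an integer $\ell>\frac n2+2$. The words ``local'' and ``nearby'' refer to the $H^\ell$-norm of $(g-\wh g,\varphi-\wh\varphi)$.

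For $h=g-\wh g$ and $B_R=\{r<R\}$, put
\[
m_R(g,\varphi):=\int_{\partial B_R}\big(\Div h-d\tr h-(\tr h)\,d\varphi+h(\nabla\varphi,\cdot)\big)(\nu)\,e^{-\varphi}\,dA,
\]
where $\nu$ is the outward unit normal and all operations are those of $\wh g$. Following Chru\'sciel and Herzlich \cite{CH}, the \textbf{mass} of $g$ is $m(g):=\lim_{R\to\infty}m_R(g,\wh\varphi)$. We will see that it exists in $(-\infty,\infty]$ for the metrics in the next definition.

\begin{definition}
The pair $(\wh g,\wh\varphi)$ has the \textbf{local positive mass property} if $m(g)\geq0$ for every nearby metric $g$ with $\scal_g\geq-n(n-1)$.
\end{definition}

Jouttij\"arvi, Kr\"oncke and Yudowitz \cite{JKY} connected this property with the flow through their \textbf{renormalised expander entropy}
\begin{equation}\label{entropy}
\begin{split}
\mu(g,\varphi):=\frac1{2n}\inf_{f-\varphi\in C_c^\infty}\lim_{R\to\infty}\bigg[\int_{B_R}\Big(&\abs{df}^2-\abs{d\varphi}^2+\scal_g+n(n-1)\\
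&-2n(f-\varphi)\Big)e^{-f}dV_g-m_R(g,\varphi)\bigg].
\end{split}
\end{equation}
The following three theorems and their corollary are the main results of \cite{JKY}. Our contribution is the proof.

\begin{theorem}\label{thm_mass}
The following are equivalent:
\begin{itemize}
\item[(i)] $(\wh g,\wh\varphi)$ is a local maximiser of $\mu$;
\item[(ii)] $(\wh g,\wh\varphi)$ has the local positive mass property.
\end{itemize}
It suffices to check (ii) on metrics with $\scal_g=-n(n-1)$ and $g-\wh g\in e^{-\beta r}C^{2,\alpha}$ for all $\alpha\in(0,1)$ and $\beta\in(0,n)$.
\end{theorem}

By the last sentence, it makes no difference whether (ii) includes a pointwise decay condition, as it does in \cite{JKY}.

\begin{theorem}[Dynamical stability]\label{thm_stab}
Suppose that $(\wh g,\wh\varphi)$ is a local maximiser of $\mu$. Then each of its $L^2\cap L^\infty$-neighbourhoods $\mathcal U$ contains an $H^\ell$-neighbourhood $\mathcal V$ with the following property. The flow \eqref{RH} from any pair in $\mathcal V$ exists for all time, and there are diffeomorphisms $\Phi_t$ of $M$ such that $\Phi_t^*(g(t),\varphi(t))$ remains in $\mathcal U$ and converges to a static pair $(g_\infty,\varphi_\infty)\in\mathcal U$. For some $\gamma>0$ and all $j$,
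\[
\norm{\Phi_t^*(g(t),\varphi(t))-(g_\infty,\varphi_\infty)}_{H^j}\leq C_j\,t^{-\gamma}\qquad(t\geq1).
\]
\end{theorem}

\begin{theorem}[Dynamical instability]\label{thm_instab}
Suppose that $(\wh g,\wh\varphi)$ is not a local maximiser of $\mu$. Then \eqref{RH} has a solution on $(-\infty,0]$ which does not consist of static pairs and which, modulo diffeomorphisms, tends to $(\wh g,\wh\varphi)$ in every $H^j$ as $t\to-\infty$.
\end{theorem}

By Sobolev embedding, the convergence in both theorems also holds in every $C^j$. We call $(\wh g,\wh\varphi)$ \textbf{dynamically stable} or \textbf{dynamically unstable} if the conclusion of the respective theorem holds.

\begin{corollary}\label{cor_main}
The pair $(\wh g,\wh\varphi)$ is dynamically stable if and only if it has the local positive mass property, and dynamically unstable if and only if it does not.
\end{corollary}

A relation of this kind was proposed by Ilmanen for Ricci-flat ALE spaces; see \cite{HHS,DO}. For Poincar\'e--Einstein metrics it was established in \cite{DKM,KY}, building on the compact case \cite{HM,Kroencke}. The only proof we know in the static case is that of \cite{JKY}, which follows the same route. There, Theorem \ref{thm_mass} rests on a conformal positive mass theorem, a coercivity estimate for the second variation of $\mu$ and a bound on the third. The dynamical theorems rest on a slice theorem, a gauge-invariant \L ojasiewicz--Simon inequality, and a change from the Ricci-DeTurck flow to the gradient flow of $\mu$.

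Two observations replace these steps. First, if $e^{-2w}g$ has scalar curvature $-n(n-1)$, then the test function $f=\varphi+(n-1)w$ gives
\[
2n\,\mu(g,\varphi)\leq-m(e^{-2w}g).
\]
An inequality in the other direction comes from changing $\varphi$ and leaving $g$ alone. Second, if $W$ is the DeTurck vector field, then
\[
E=\mu-\norm{W}_{L^2}^2
\]
increases along the Ricci-DeTurck flow at a rate which controls the whole velocity, including its gauge part. We can therefore stay with this one strictly parabolic flow, and we only need a \L ojasiewicz--Simon inequality for its elliptic right-hand side. We do not reprove two auxiliary results of \cite{JKY} which thereby become unnecessary: the gauge-invariant inequality, and the existence of a minimiser in \eqref{entropy} far from $(\wh g,\wh\varphi)$.

Both observations have precedents. Akutagawa, Ishida and LeBrun \cite{AIL} compared Perelman's functional with the Yamabe functional by a test function. Our conformal factor is the one which takes the string frame to the Einstein frame in dimension $n+1$, and Law, Lopez and Santiago \cite{LLS} used it to reduce the weighted positive mass theorem to the classical one. Correcting an energy so as to make it a strict Lyapunov function is a device of Haraux and Jendoubi \cite{HJ}; see also \cite{CHJ}. We also use Simon's finite-dimensional reduction \cite{Simon} and the exit-time construction of ancient flows from \cite{HM}. The auxiliary metric, the first variation of $\mu$, and the fact that $f=\varphi$ is the minimiser when the auxiliary metric has constant scalar curvature come from \cite{JKY}. We prove the properties of $\mu$ that we use.

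Section \ref{sec_prelim} fixes the analytic setting. In Section \ref{sec_entropy} we find the minimiser in \eqref{entropy} and differentiate $\mu$. Theorem \ref{thm_mass} is proved in Section \ref{sec_mass}, and the dynamical statements in Section \ref{sec_dyn}.

\section{Preliminaries}\label{sec_prelim}

Here we rewrite pairs as metrics in dimension $n+1$ and collect the linear facts needed later.

\subsection{Auxiliary Metrics and Weighted Sobolev Spaces}

We identify a pair $(g,\varphi)$ with its \textbf{auxiliary metric}
\[
\mfg=e^{-2\varphi}d\tau^2+g\qquad\text{on}\qquad\mfM=(\mathbb R/\mathbb Z)\times M.
\]
These are exactly the metrics invariant under rotations and reflections of the circle. \emph{All tensors on $\mfM$ will be invariant in this sense.} Natural differential operators preserve invariance, and the invariant functions and vector fields are those of $M$. Integrals without a domain are over $M$, with $dV_\mfg=e^{-\varphi}dV_g$. The warped product formulas \cite[9.106]{Besse} are
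\[
\Delta_\mfg=\Delta_g+\ip{d\varphi}{d\,\cdot},\qquad
\Ric_\mfg=-(\Delta_\mfg\varphi)\,e^{-2\varphi}d\tau^2+\Ric_g+\nabla_g^2\varphi-d\varphi\otimes d\varphi.
\]
Hence \eqref{static} means $\Ric_\mfg=-n\mfg$, and \eqref{RH} means
\begin{equation}\label{RHaux}
\partial_t\mfg=-2(\Ric_\mfg+n\mfg)+\mathscr L_{\nabla\varphi}\mfg.
\end{equation}
The functions $s:=\scal_g+n(n-1)$ and $\sigma:=\scal_\mfg+n(n+1)$ vanish for static pairs, and in general
\begin{equation}\label{ssigma}
2\Delta_\mfg\varphi=s-\sigma+2n.
\end{equation}

Static pairs are smooth in harmonic coordinates, so we take $\wh\mfg=(\wh g,\wh\varphi)$ to be smooth. Its curvature consists of that of $\wh g$ and of the mixed part $\nabla^2\wh\varphi-d\wh\varphi\otimes d\wh\varphi=-\Ric_{\wh g}-n\wh g$, so its sectional curvatures tend to $-1$. As $\wh\mfg$ is Einstein and $e^{-\wh\varphi}$ is bounded below, it has bounded geometry: the injectivity radius is positive and all derivatives of the curvature are bounded. The same holds for the totally geodesic slice $(M,\wh g)$, and by \eqref{static} all derivatives of $d\wh\varphi$ are bounded.

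Consequently, the $H^j(\mfM,\wh\mfg)$-norm $\norm{\cdot}_j$ of an invariant tensor is equivalent to the weighted norm of its components on $M$, and the Sobolev theorems of dimension $n$ apply. Thus $H^j$ is closed under products for $j\geq\ell-2$, and $H^\ell\subset C^{2,\alpha}$ for small $\alpha$, with decay at infinity. Smooth compactly supported tensors are dense in each $H^j$. We always write
\[
\mfh:=\mfg-\wh\mfg,\qquad\mcB:=\{\mfg:\norm{\mfh}_\ell<\eps\}.
\]
Near zero, $\mfh$ and $(g-\wh g,\varphi-\wh\varphi)$ depend analytically on each other. We will decrease $\eps$ finitely many times. The positive constants $c,C$ do not depend on $\eps$.

We use two standard facts without comment. First, consider an expression which is analytic in some $H^\ell$-tensors and polynomial in their first two derivatives, and whose coefficients are bounded with all derivatives. If it vanishes at zero, it defines an analytic map into $H^{\ell-2}$ near zero. If it vanishes to second order, its integral converges absolutely and is analytic, as one sees by estimating two factors of each monomial in $L^2$ and the others in $L^\infty$. Second, the divergence of a $W^{1,1}$ vector field on a complete manifold has integral zero.

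\subsection{The Einstein Operator}

Let $\Delta_E=\wh\nabla^*\wh\nabla-2\mathring R$ be the Einstein operator of $\wh\mfg$ on symmetric $2$-tensors, with the convention $\mathring R\wh\mfg=\Ric_{\wh\mfg}$. Let $K$ be its $L^2$-kernel and $P$ the orthogonal projection onto $K$. The next lemma is well known; compare \cite{Koiso,Lee}.

\begin{lemma}\label{lem_einstein}
There is a compact set $\Omega\subset M$ such that, for all $\mfk\in H^2$,
\begin{equation}\label{garding}
(\Delta_E\mfk,\mfk)_{L^2}\geq c\norm{\mfk}_1^2-C\norm{\mfk}_{L^2(\Omega)}^2.
\end{equation}
Moreover, $\dim K<\infty$ and $\Delta_E+P:H^j\to H^{j-2}$ is an isomorphism for all $j\geq2$.
\end{lemma}

\begin{proof}
Integration by parts and the Ricci identity give Koiso's formula
\[
\|\wh\nabla\mfk\|_0^2=\tfrac12\|\wh\nabla_a\mfk_{bc}-\wh\nabla_b\mfk_{ac}\|_0^2+\norm{\Div\mfk}_0^2+n\norm{\mfk}_0^2+(\mathring R\mfk,\mfk)_{L^2}.
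\]
Hence $(\Delta_E\mfk,\mfk)_{L^2}\geq n\norm{\mfk}_0^2-(\mathring R\mfk,\mfk)_{L^2}$. In constant curvature $-1$ one has $\langle\mathring R\mfk,\mfk\rangle=\abs{\mfk}^2-(\tr\mfk)^2$, so $\langle\mathring R\mfk,\mfk\rangle\leq2\abs{\mfk}^2$ outside a compact set $\Omega$. Since $n\geq3$,
\[
(\Delta_E\mfk,\mfk)_{L^2}\geq\norm{\mfk}_0^2-C\norm{\mfk}_{L^2(\Omega)}^2.
\]
Adding a small multiple of $(\Delta_E\mfk,\mfk)_{L^2}\geq\|\wh\nabla\mfk\|_0^2-C\norm{\mfk}_0^2$ gives \eqref{garding}.

By the Lax--Milgram lemma and elliptic regularity, $\Delta_E+\chi:H^j\to H^{j-2}$ is then invertible for a suitable $\chi\in C_c^\infty(M)$. So $\Delta_E$ and $\Delta_E+P$ are compact perturbations of an isomorphism. The latter operator is injective because $\Delta_E$ is symmetric, and hence it is invertible.
\end{proof}

\section{The Renormalised Expander Entropy}\label{sec_entropy}

We now write \eqref{entropy} in terms of convergent integrals. The minimiser then comes from the implicit function theorem.

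\subsection{A Formula for the Entropy}

The static equations say that $(D_{\wh g}\scal)^*e^{-\wh\varphi}=0$. So the divergence theorem gives $m_R(g,\wh\varphi)=\int_{B_R}D_{\wh g}\scal(h)\,dV_{\wh\mfg}$, where $h=g-\wh g$. In analogy with \cite{DKM}, define the \textbf{renormalised action}
\[
S(\mfg):=\int\Big(s\,dV_\mfg-D_{\wh g}\scal(h)\,dV_{\wh\mfg}\Big).
\]
The integrand vanishes to second order in $\mfh$, so $S$ is analytic on $\mcB$, and
\begin{equation}\label{massS}
m(g)=\int s\,dV_\mfg-S(\mfg)\in(-\infty,\infty]\qquad\text{whenever }s\geq0.
\end{equation}
Let $q(x):=1-(1+x)e^{-x}\geq0$. On $\mcB\times H^\ell$ we have the analytic functional
\begin{equation}\label{defA}
\mcA(\mfg,u):=S(\mfg)+\int\Big(\abs{du}^2e^{-u}+\sigma(e^{-u}-1)+2n\,q(u)\Big)dV_\mfg.
\end{equation}
By \eqref{ssigma}, its total integrand is $L(\mfg,u)+2\Delta_\mfg\varphi\,dV_\mfg-D_{\wh g}\scal(h)\,dV_{\wh\mfg}$, where
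\[
L(\mfg,u):=\big(\scal_\mfg+\abs{du}^2+n(n-1)-2nu\big)e^{-u}dV_\mfg.
\]
The other two terms are divergences. Hence, if $(\mfg,u)$ and $(\mfg',u')$ agree outside a compact set,
\begin{equation}\label{locality}
\mcA(\mfg,u)-\mcA(\mfg',u')=\int\big(L(\mfg,u)-L(\mfg',u')\big).
\end{equation}

\begin{proposition}\label{prop_min}
There is an analytic map $\mcB\ni\mfg\mapsto u_\mfg\in H^\ell$ such that $u=u_\mfg$ solves
\begin{equation}\label{EL}
2\Delta_\mfg u+\abs{du}^2+2nu=\sigma,
\end{equation}
and $u_\mfg=0$ if $\sigma=0$. Furthermore,
\[
2n\,\mu(\mfg)=\min_{u\in H^\ell}\mcA(\mfg,u)=\mcA(\mfg,u_\mfg).
\]
In particular, $\mu$ is analytic on $\mcB$ and $\mu(\wh\mfg)=0$.
\end{proposition}

Being continuous, $\mu$ agrees on $\mcB$ with the entropy of \cite{JKY}, which is defined there by approximation from compactly supported $\mfh$.

\begin{proof}
Put $f=\varphi+u$ in \eqref{entropy}, with $u\in C_c^\infty$. The difference $m_R(g,\varphi)-m_R(g,\wh\varphi)$ is the flux of a vector field which vanishes to second order in $(\mfh,\wh\nabla\mfh)$. This field lies in $W^{1,1}$, so the flux tends to zero. Next, $\abs{df}^2-\abs{d\varphi}^2=\abs{du}^2+2\ip{du}{d\varphi}$, and by \eqref{ssigma}
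\[
\int2\ip{du}{d\varphi}e^{-u}dV_\mfg=\int(1-e^{-u})(s-\sigma+2n)\,dV_\mfg.
\]
So the limit in \eqref{entropy} equals $\mcA(\mfg,u)$. By density, $2n\mu(\mfg)=\inf_{H^\ell}\mcA(\mfg,\cdot)$.

The linearisation of \eqref{EL} in $u$ at $(\wh\mfg,0)$ is the isomorphism $2(\Delta_{\wh\mfg}+n):H^\ell\to H^{\ell-2}$. The analytic implicit function theorem gives a unique small solution $u=u_\mfg$, which must vanish if $\sigma=0$. For any $v\in H^\ell$, we expand \eqref{defA} and use
\[
\int2\ip{du}{dv}e^{-u-v}dV_\mfg=-2\int\big(\Delta_\mfg u+\abs{du}^2\big)(e^{-v}-1)e^{-u}dV_\mfg
\]
to obtain
\begin{align*}
\mcA(\mfg,u+v)-\mcA(\mfg,u)={}&\int\big(\abs{dv}^2e^{-v}+2n\,q(v)\big)e^{-u}dV_\mfg\\
&+\int\big(\sigma-2\Delta_\mfg u-\abs{du}^2-2nu\big)(e^{-v}-1)e^{-u}dV_\mfg.
\end{align*}
The first integral is non-negative, and the second vanishes by \eqref{EL}.
\end{proof}

\subsection{The First Variation}

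\begin{proposition}\label{prop_var}
For $\mfg\in\mcB$, let $u=u_\mfg$ and $T:=\Ric_\mfg+n\mfg+\nabla_\mfg^2u$. Then, for all symmetric $2$-tensors $\mfk\in H^\ell$ and vector fields $X\in H^1$,
\begin{gather}
D_\mfg\mu(\mfk)=-\frac1{2n}\int\ip{T}{\mfk}e^{-u}dV_\mfg,\qquad\int\ip{T}{\mathscr L_X\mfg}e^{-u}dV_\mfg=0,\label{firstvar}\\
\norm{\Ric_\mfg+n\mfg}_0\leq C\norm{T}_0.\label{RicT}
\end{gather}
Moreover, $T=0$ if and only if $\mfg$ is a static pair.
\end{proposition}

\begin{proof}
By density, it suffices to prove \eqref{firstvar} for smooth compactly supported $\mfh$, $\mfk$ and $X$. Since $u$ is critical for $\mcA(\mfg,\cdot)$, we may vary it as we please, and we choose the variation $\frac12\tr_\mfg\mfk$, which fixes $e^{-u}dV_\mfg$. By Perelman's formula \cite[\S1.1]{Perelman}, the term $(\scal_\mfg+\abs{du}^2)e^{-u}dV_\mfg$ of $L$ then contributes $-\int\langle\Ric_\mfg+\nabla^2u,\mfk\rangle e^{-u}dV_\mfg$. The rest contributes $-n\int\tr_\mfg\mfk\;e^{-u}dV_\mfg$. In view of \eqref{locality}, this proves the first identity. The second holds because the Bianchi and Ricci identities and \eqref{EL} give
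\[
\Div_\mfg(e^{-u}T)=\tfrac12e^{-u}\,d\big(\sigma-2\Delta_\mfg u-\abs{du}^2-2nu\big)=0.
\]

Again by \eqref{EL}, we have $\tr_\mfg T=\sigma-\Delta_\mfg u=\Delta_\mfg u+\abs{du}^2+2nu$. In $L^2$, this differs from $(\Delta_{\wh\mfg}+2n)u$ by at most $C\eps\norm{u}_2$. Hence $\norm{u}_2\leq C\norm{T}_0$, which gives \eqref{RicT}. In particular, $\mfg$ is static if $T=0$. Conversely, a static pair has $\sigma=0$, so $u=0$ and $T=0$.
\end{proof}

\section{A Local Positive Mass Theorem}\label{sec_mass}

The proof of Theorem \ref{thm_mass} uses one test function and two scalar equations. Recall that, for a metric $g$ in any dimension $p$,
\begin{equation}\label{conflaw}
\scal_{e^{-2w}g}=e^{2w}\big(\scal_g-2(p-1)\Delta_gw-(p-1)(p-2)\abs{dw}^2\big).
\end{equation}

\subsection{A Conformal Bound for the Entropy}

\begin{proposition}\label{prop_conf}
If $\mfg\in\mcB$, $w\in H^\ell$ and $e^{-2w}\mfg\in\mcB$, then $2n\,\mu(\mfg)\leq S(e^{-2w}\mfg)$.
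\end{proposition}

\begin{proof}
By continuity, we may assume $w\in C_c^\infty$. Put $u=(n-1)w$. By \eqref{conflaw} with $p=n+1$,
\begin{align*}
L(e^{-2w}\mfg,0)&=\big(\scal_\mfg-2n\Delta_\mfg w-n(n-1)\abs{dw}^2+n(n-1)e^{-2w}\big)e^{-u}dV_\mfg,\\
L(\mfg,u)&=\big(\scal_\mfg+(n-1)^2\abs{dw}^2+n(n-1)(1-2w)\big)e^{-u}dV_\mfg.
\end{align*}
Since $\int(\Delta_\mfg w)e^{-u}dV_\mfg=-(n-1)\int\abs{dw}^2e^{-u}dV_\mfg$, equation \eqref{locality} yields
\[
S(e^{-2w}\mfg)-\mcA(\mfg,u)=(n-1)\int\Big(\abs{dw}^2+n\big(e^{-2w}-1+2w\big)\Big)e^{-u}dV_\mfg\geq0.
\]
Finally, $2n\mu(\mfg)\leq\mcA(\mfg,u)$ by Proposition \ref{prop_min}.
\end{proof}

\begin{lemma}\label{lem_scalar}
For $g$ near $\wh g$ there are $w_g\in H^\ell$ and $\varphi_g\in\wh\varphi+H^\ell$, depending continuously on $g$, with $w_{\wh g}=0$ and $\varphi_{\wh g}=\wh\varphi$, such that $e^{-2w_g}g$ has $s=0$ and $(g,\varphi_g)$ has $\sigma=0$. If $g-\wh g\in C_c^\infty$, then $w_g\in e^{-\beta r}C^{2,\alpha}$ for all $\alpha\in(0,1)$ and $\beta\in(0,n)$.
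\end{lemma}

\begin{proof}
By \eqref{conflaw} and \eqref{ssigma}, the linearisations of the two equations in their unknowns at the static pair are non-zero multiples of
\[
\Delta_{\wh\mfg}-\ip{d\wh\varphi}{d\,\cdot}+n\qquad\text{and}\qquad\Delta_{\wh\mfg}+\ip{d\wh\varphi}{d\,\cdot}.
\]
As $\Delta_{\wh\mfg}\wh\varphi=n$, we have $\int v\ip{d\wh\varphi}{dv}dV_{\wh\mfg}=\frac n2\norm{v}_0^2$. So both operators have the quadratic form $\norm{dv}_0^2+\frac n2\norm{v}_0^2$. By the Lax--Milgram lemma and elliptic regularity they are isomorphisms $H^\ell\to H^{\ell-2}$, and the implicit function theorem applies.

If $g-\wh g\in C_c^\infty$, then $w=w_g$ is smooth, tends to zero together with $dw$, and satisfies
\[
\Delta_{\wh g}w+\tfrac{n-2}2\abs{dw}^2+\tfrac n2(1-e^{-2w})=0
\]
near infinity. We read this as a linear equation $\mathcal Pw=0$, where $\mathcal P=\Delta_{\wh g}+\ip{b}{d\,\cdot}+a$ with $b\to0$ and $a\to n$. By \eqref{static} and $\abs{d\wh\varphi}\to1$,
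\[
\mathcal Pe^{\beta\wh\varphi}=\big((\beta+1)(n-\beta)+o(1)\big)e^{\beta\wh\varphi}>0
\]
near infinity. The maximum principle gives $w=\mathcal O(e^{\beta\wh\varphi})=\mathcal O(e^{-\beta r})$, and Schauder estimates finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_mass}}

\begin{proof}
Assume (i), and let $g$ be a nearby metric with $s\geq0$. The pair $\mfg=(g,\varphi_g)$ has $\sigma=0$, so $u_\mfg=0$ and $S(\mfg)=2n\mu(\mfg)\leq0$. By \eqref{massS}, $m(g)\geq0$.

Conversely, assume (ii) for the restricted class of metrics in the statement. Let $\mfg=(g,\varphi)$ be a nearby pair with $g-\wh g\in C_c^\infty$, and let $w=w_g$. Then $e^{-2w}\mfg$ is the pair $(e^{-2w}g,\varphi+w)$, and $e^{-2w}g$ belongs to the restricted class. Proposition \ref{prop_conf} and \eqref{massS} give
\[
2n\,\mu(\mfg)\leq S(e^{-2w}\mfg)=-m(e^{-2w}g)\leq0.
\]
Such pairs are dense and $\mu$ is continuous, so (i) follows.
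\end{proof}

\begin{remark}
On the set $\mathcal C$ of pairs with $s=\sigma=0$ we have $2n\mu=-m$, and every nearby metric with $s=0$ belongs to such a pair. So local maximality of $\mu$ on $\mathcal C$ and local minimality of $m$ on $\mathcal C$, the two further conditions considered in \textnormal{\cite[Section 5]{JKY}}, are also equivalent to (i).
\end{remark}

\section{The Stability and Instability Results}\label{sec_dyn}

We first record the short-time behaviour of the Ricci-DeTurck flow, and then control its long-time behaviour by the function $E$.

\subsection{The Ricci-DeTurck Flow}\label{sec_rdt}

Let $W^c:=\mfg^{ab}(\Gamma_{ab}^c-\wh\Gamma_{ab}^c)$ be the DeTurck vector field of $\mfg$ relative to $\wh\mfg$. The \textbf{Ricci-DeTurck flow} is
\begin{equation}\label{RDT}
\partial_t\mfg=F(\mfg):=-2(\Ric_\mfg+n\mfg)+\mathscr L_W\mfg.
\end{equation}
By a \textbf{solution in $\mcB$} we mean a continuous curve in $\mcB$ which satisfies \eqref{RDT} in $H^{\ell-2}$. The usual computation \cite[Lemma 2.1]{Shi} gives
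\begin{equation}\label{Fexp}
F(\mfg)=-\Delta_E\mfh+(\mfg^{ab}-\wh\mfg^{ab})\wh\nabla_a\wh\nabla_b\mfh+Q(\mfh,\wh\nabla\mfh),
\end{equation}
where $Q$ is analytic and vanishes to second order. Hence, for $\mfg,\mfg'\in\mcB$ and $\mfk=\mfg-\mfg'$,
\begin{equation}\label{Fdiff}
F(\mfg)-F(\mfg')=-\Delta_E\mfk+A_2^{ab}\wh\nabla_a\wh\nabla_b\mfk+A_1*\wh\nabla\mfk+A_0*\mfk,
\end{equation}
where $*$ denotes a contraction and $\abs{A_2}+|\wh\nabla A_2|+\abs{A_1}+\abs{A_0}\leq C\eps$.

\begin{lemma}\label{lem_short}
\begin{itemize}
\item[(a)] There is $C_0\geq1$ such that, for all small $\eta\in(0,\eps/C_0)$, every metric with $\norm{\mfh(0)}_\ell<\eta$ is the initial value of a solution in $\mcB$ on $[0,1]$ with $\norm{\mfh(t)}_\ell\leq C_0\norm{\mfh(0)}_\ell$.
\item[(b)] The difference $\mfk$ of two solutions in $\mcB$ satisfies
\[
\tfrac d{dt}\norm{\mfk}_0^2\leq-c\norm{\mfk}_0^2+C\norm{\mfk}_{L^2(\Omega)}^2.
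\]
\item[(c)] After the initial time, $\mfh$ is a smooth curve in every $H^j$. If two solutions in $\mcB$ are defined on $[t-1,t]$, then $\norm{\mfk(t)}_j\leq C_j\norm{\mfk(t-1)}_0$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal X=L^2([0,1],H^{\ell+1})\cap H^1([0,1],H^{\ell-1})$, which embeds in $C([0,1],H^\ell)$. The operator $\Delta_E$ is self-adjoint and bounded below, and $H^j$ is the domain of $(\Delta_E+C)^{j/2}$. By the spectral theorem,
\[
\mathcal X\to L^2([0,1],H^{\ell-1})\times H^\ell,\qquad\mfh\mapsto(\partial_t\mfh+\Delta_E\mfh,\ \mfh(0))
\]
is an isomorphism. By \eqref{Fexp} and the product property of $H^{\ell-1}$, the map $\mfh\mapsto(\partial_t\mfh-F(\wh\mfg+\mfh),\mfh(0))$ is analytic near zero between the same spaces, and has this isomorphism as its derivative. Now apply the inverse function theorem.

(b) Pair \eqref{Fdiff} with $\mfk$ and integrate the $A_2$-term by parts. This gives $\frac d{dt}\norm{\mfk}_0^2\leq-2(\Delta_E\mfk,\mfk)_{L^2}+C\eps\norm{\mfk}_1^2$, and we conclude by \eqref{garding}.

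(c) The system \eqref{RDT} has scalar principal part, and $\mfh$ and $\partial_t\mfh$ are uniformly bounded in $C^{2,\alpha}$ and $C^{0,\alpha}$ respectively. Interior Schauder estimates therefore bound all derivatives of both solutions uniformly on $[t-\frac12,t]$. On this interval, \eqref{Fdiff} is a linear parabolic system for $\mfk$ whose coefficients are bounded with all derivatives. We sum its interior $L^2$-estimates over a uniformly locally finite cover by balls of a fixed radius and use (b):
\[
\norm{\mfk(t)}_j^2\leq C_j\int_{t-1/2}^t\norm{\mfk(t')}_0^2\,dt'\leq C_j'\norm{\mfk(t-1)}_0^2.
\]
Any positive time lag can replace $1$ here. Taking $\wh\mfg$ as the second solution and using the equation then gives the smoothness.
\end{proof}

Given a solution in $\mcB$, the field $\nabla\varphi-W$ is a bounded vector field on $M$. By \eqref{RHaux}, pulling back along its flow gives a solution of \eqref{RH} with the same initial value. Using $-W$ instead gives the normalised Ricci flow of the auxiliary metric, so our theorems hold for that flow as well.

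As usual, flows are taken to be complete, with $d\varphi$ and the curvature of $\mfg$ bounded on compact time intervals. Smooth flows in this class are determined by their initial data, by the uniqueness theorem for complete Ricci flows of bounded curvature \cite{CZ}. For initial data which are only in $H^\ell$, the construction above is the definition of the flow. It thus suffices to prove Theorems \ref{thm_stab} and \ref{thm_instab} for \eqref{RDT}, and there no diffeomorphisms will be needed.

\subsection{A \L ojasiewicz--Simon Inequality}

By \eqref{firstvar}, the two terms in
\[
F(\mfg)=-2T+\mathscr L_{W+\nabla u}\mfg,\qquad u=u_\mfg,
\]
are orthogonal in $L^2(e^{-u}dV_\mfg)$. Therefore, on $\mcB$,
\begin{equation}\label{TF}
\begin{gathered}
\norm{T}_0\leq C\norm{F(\mfg)}_0,\qquad\abs{D_\mfg\mu(\mfk)}\leq C\norm{F(\mfg)}_0\norm{\mfk}_0,\\
\frac d{dt}\mu=\frac1n\int\abs{T}^2e^{-u}dV_\mfg\quad\text{along \eqref{RDT}.}
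\end{gathered}
\end{equation}
We use the classical inequality of \L ojasiewicz \cite{Loj}: if $\phi$ is real analytic near $0\in\mathbb R^k$ and $\phi(0)=0$, then $\abs{\phi}^{1-\theta}\leq C\abs{\nabla\phi}$ near $0$ for some $\theta\in(0,\frac12)$.

\begin{proposition}\label{prop_loj}
There is $\theta\in(0,\frac12)$ such that $\abs{\mu(\mfg)}^{1-\theta}\leq C\norm{F(\mfg)}_0$ for all $\mfg$ near $\wh\mfg$.
\end{proposition}

\begin{proof}
The analytic map $G(\mfg):=P\mfh-F(\mfg)\in H^{\ell-2}$ has derivative $\Delta_E+P$ at $\wh\mfg$. By Lemma \ref{lem_einstein}, it has an analytic local inverse. By the same lemma with $j=2$ and by \eqref{Fdiff}, for small $\eps$,
\[
\norm{\mfg-\mfg'}_2\leq C\norm{G(\mfg)-G(\mfg')}_0,\qquad\norm{F(\mfg)-F(\mfg')}_0\leq C\norm{\mfg-\mfg'}_2\qquad(\mfg,\mfg'\in\mcB).
\]
Let $\phi$ be the restriction of $\mu\circ G^{-1}$ to a neighbourhood of $0$ in $K$.

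Given $\mfg$ near $\wh\mfg$, put $x=P\mfh$ and $\mfg'=G^{-1}(x)$. Then $G(\mfg')-G(\mfg)=F(\mfg)$, so $\norm{\mfg-\mfg'}_2\leq C\norm{F(\mfg)}_0$. It follows that $\norm{F}_0\leq C\norm{F(\mfg)}_0$ on the segment from $\mfg$ to $\mfg'$. The bound for $D\mu$ in \eqref{TF} now gives
\[
\abs{\mu(\mfg)-\phi(x)}\leq C\norm{F(\mfg)}_0^2,\qquad\abs{\nabla\phi(x)}\leq C\norm{F(\mfg)}_0.
\]
The claim follows from the \L ojasiewicz inequality for $\phi$, since $2(1-\theta)\geq1$. If $K=0$, then $\phi=0$ and any $\theta$ will do.
\end{proof}

We decrease $\eps$ so that this inequality holds on $\mcB$ and $\mu$ is bounded there.

\subsection{A Lyapunov Function}

Define
\[
E(\mfg):=\mu(\mfg)-\int\abs{W}_\mfg^2\,dV_\mfg,\qquad\mcD(\mfg):=\norm{T}_0+\norm{W}_1,\qquad\gamma:=\frac{\theta}{1-2\theta}.
\]
The function $E$ is continuous and bounded on $\mcB$, and $E(\wh\mfg)=0$. By \eqref{RicT} and \eqref{RDT}, we have $\norm{F}_0\leq C\mcD$. Combining this with Proposition \ref{prop_loj} and $\norm{W}_0^{2-2\theta}\leq C\mcD$, we get
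\begin{equation}\label{Dcontrols}
\norm{F}_0+\abs{\mu}^{1-\theta}+\abs{E}^{1-\theta}\leq C\mcD\qquad\text{on }\mcB.
\end{equation}

\begin{proposition}\label{prop_lyap}
Along any solution in $\mcB$ on an interval $[a,b]$, we have, for $a<t<b$,
\begin{align}
E'(t)&\geq c\,\mcD(t)^2,\label{Emono}\\
\norm{\mfg(b)-\mfg(a)}_0&\leq C\big(\abs{E(a)}^\theta+\abs{E(b)}^\theta\big),\label{length}\\
\abs{E(t)}^\theta&\leq C\min\{t-a,b-t\}^{-\gamma}.\label{decay}
\end{align}
The constants do not depend on the solution or on the interval.
\end{proposition}

\begin{proof}
We use the connection of $\mfg$. The variation formula for the Christoffel symbols gives
\[
\partial_tW^k=\big(\Div F-\tfrac12d\tr F\big)^k-F^{ij}(\Gamma_{ij}^k-\wh\Gamma_{ij}^k).
\]
The operator $\Div-\frac12d\tr$ annihilates $\Ric_\mfg+n\mfg$ by the Bianchi identity, and it maps $\mathscr L_W\mfg$ to $-\nabla^*\nabla W+\Ric_\mfg(W)$. On $\mcB$ we have $\Ric_\mfg\leq-\mfg$ and $\abs{W}+|\Gamma-\wh\Gamma|\leq C\eps$. Hence
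\begin{align*}
\frac d{dt}\int\abs{W}^2dV_\mfg&=\int\Big(2\ip{\partial_tW}{W}+F(W,W)+\tfrac12\abs{W}^2\tr F\Big)dV_\mfg\\
&\leq-2\int\big(\abs{\nabla W}^2+\abs{W}^2\big)dV_\mfg+C\eps\norm{F}_0\norm{W}_0.
\end{align*}
Together with \eqref{TF} and \eqref{Dcontrols}, this gives $E'\geq(c-C\eps)\mcD^2$, which proves \eqref{Emono} for small $\eps$.

Since $E$ is non-decreasing, $[a,b]$ splits into at most three intervals, on which $E$ is negative, zero and positive. On the second, \eqref{Emono} forces $\mcD=0$, so the solution is constant. On the other two, \eqref{Emono} and \eqref{Dcontrols} give
\[
\Big|\frac d{dt}\abs{E}^\theta\Big|=\theta\abs{E}^{\theta-1}E'\geq c\norm{\partial_t\mfg}_0,\qquad
\Big|\frac d{dt}\abs{E}^{2\theta-1}\Big|=(1-2\theta)\abs{E}^{2\theta-2}E'\geq c.
\]
Integrating the first inequality proves \eqref{length}. We integrate the second over $[a,t]$ if $E(t)<0$, and over $[t,b]$ if $E(t)>0$. In both cases $\abs{E(t)}^{2\theta-1}\geq c\min\{t-a,b-t\}$, which is \eqref{decay}.
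\end{proof}

\subsection{Proofs of Theorems \ref{thm_stab} and \ref{thm_instab}}

We now fix $\eps$, so small that $\mu\leq0$ on $\mcB$ if $\wh\mfg$ is a local maximiser, and then fix $\eta$ as in Lemma \ref{lem_short}(a). Given initial data with $\norm{\mfh(0)}_\ell<\eta$, we apply that lemma repeatedly. This produces a solution in $\mcB$ up to the \textbf{exit time} $N$, the first integer with $\norm{\mfh(N)}_\ell\geq\eta$. We set $N=\infty$ if there is none.

\begin{proof}[Proof of Theorem \ref{thm_stab}]
Up to the exit time, $E(0)\leq E(t)\leq\mu(\mfg(t))\leq0$. So \eqref{length} gives $\norm{\mfh(t)}_0\leq\norm{\mfh(0)}_0+C\abs{E(0)}^\theta$. Using Lemma \ref{lem_short}(a) for $t\leq1$ and Lemma \ref{lem_short}(c) for $t\geq1$, we obtain
\[
\norm{\mfh(t)}_\ell\leq C\big(\norm{\mfh(0)}_\ell+\abs{E(0)}^\theta\big).
\]
The right-hand side tends to zero with $\norm{\mfh(0)}_\ell$. Hence, if $\mathcal V$ is small enough, then $N=\infty$ and the solution stays in a closed $H^\ell$-ball contained in $\mathcal U\cap\mcB$.

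Letting $b\to\infty$ in \eqref{decay} gives $\abs{E(t)}^\theta\leq Ct^{-\gamma}$. We apply Lemma \ref{lem_short}(c) to the solution and a time translate of it, and then use \eqref{length}. For $t'\geq t\geq2$, this gives
\[
\norm{\mfg(t')-\mfg(t)}_j\leq C_j\norm{\mfg(t'-1)-\mfg(t-1)}_0\leq C_j'\,t^{-\gamma}.
\]
The same bound holds for $1\leq t\leq2$, because the middle term is bounded. So $\mfg(t)$ converges in every $H^j$, at the stated rate, to some $\mfg_\infty\in\mathcal U\cap\mcB$. Moreover, $F(\mfg_\infty)=\lim_{t\to\infty}(\mfg(t+1)-\mfg(t))=0$. By \eqref{TF} the limit has $T=0$, and by Proposition \ref{prop_var} it is a static pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_instab}]
Choose initial data $\mfg_i(0)\to\wh\mfg$ in $H^\ell$ with $\mu(\mfg_i(0))>0$, and let $N_i$ be the exit times of the solutions $\mfg_i(t)$. Since $\mu$ is non-decreasing, \eqref{Emono} and \eqref{Dcontrols} give $E'\geq c\,\mu(\mfg_i(0))^{2-2\theta}>0$ along $\mfg_i$. As $E$ is bounded on $\mcB$, each $N_i$ is finite. On the other hand, $\eta\leq C_0^{N_i}\norm{\mfh_i(0)}_\ell$, so $N_i\to\infty$.

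The translated solutions $\mfg_i(N_i+t)$, $-N_i\leq t\leq0$, lie in $\mcB$. They are therefore uniformly bounded and uniformly Lipschitz in space and time. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\Omega\times[a,0]$ for every $a<0$. By Lemma \ref{lem_short}(b), the difference $\mfk$ of two of its members satisfies
\[
\norm{\mfk(t)}_0^2\leq4\eps^2e^{-c(t-a)}+C\sup_{[a,0]}\norm{\mfk}_{L^2(\Omega)}^2\qquad(a\leq t\leq0).
\]
Let both indices tend to infinity, and then let $a\to-\infty$. We find that the subsequence is Cauchy in $L^2$, locally uniformly in time. By Lemma \ref{lem_short}(c), the same is true in every $H^j$. The limit $\mfg(t)$ solves \eqref{RDT} on $(-\infty,0]$, with $\norm{\mfh(t)}_\ell\leq C_0\eta<\eps$ and $\norm{\mfh(0)}_\ell\geq\eta$.

Apply \eqref{length} to $\mfg_i$ on $[0,N_i+t]$ and let $i\to\infty$. Together with \eqref{decay} on $[2t,0]$, this gives
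\begin{equation}\label{ancient}
\norm{\mfh(t)}_0\leq C\abs{E(\mfg(t))}^\theta\quad(t\leq0),\qquad\abs{E(\mfg(t))}^\theta\leq C\abs{t}^{-\gamma}\quad(t<0).
\end{equation}
By Lemma \ref{lem_short}(c), $\mfg(t)\to\wh\mfg$ in every $H^j$ as $t\to-\infty$.

It remains to see that the flow is non-trivial. As $E(\mfg(t))$ is non-decreasing and tends to $0$ at $-\infty$, it is non-negative. It does not vanish at $t=0$, by \eqref{ancient} and $\mfh(0)\neq0$. Thus
\[
\mu(\mfg(0))\geq E(\mfg(0))>0=\lim_{t\to-\infty}\mu(\mfg(t)).
\]
By \eqref{TF}, $T\neq0$ at some time, and at that time $\mfg(t)$ is not a static pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
In view of the three theorems, we only have to show that stability and instability exclude each other. Suppose that $\wh\mfg$ is dynamically stable, and let $\mfg(t)$ be a smooth ancient solution of \eqref{RH} which tends to $\wh\mfg$ in $H^\ell$, modulo diffeomorphisms, as $t\to-\infty$. Fix a time $t_0$ and a neighbourhood $\mathcal U$. For very negative $t$, a pullback of $\mfg(t)$ lies in the corresponding $\mathcal V$. By uniqueness of the flow, a pullback of $\mfg(t_0)$ then lies in $\mathcal U$.

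Since $\mathcal U$ is arbitrary, there are diffeomorphisms $\Psi_i:(\mfM,\mfg(t_0))\to(\mfM,\wh\mfg)$ whose bi-Lipschitz constants tend to $1$. So, for any point $x$, the space $(\mfM,\mfg(t_0),x)$ is the pointed Gromov--Hausdorff limit of $(\mfM,\wh\mfg,\Psi_i(x))$. By bounded geometry and the Cheeger--Gromov compactness theorem, a subsequence also converges smoothly to a complete Einstein manifold with constant $-n$. The two limits are isometric as metric spaces, and hence as Riemannian manifolds by the Myers--Steenrod theorem. Thus $\mfg(t_0)$ is a static pair for every $t_0$, and $\wh\mfg$ is not dynamically unstable.
\end{proof}

\end{document}
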